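\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Eigenvalue bounds on hyperbolic surfaces]{An Elementary Proof of the Eigenvalue Inclusion and Exclusion Bounds for the Method of Particular Solutions on Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two estimates behind the algorithm of Strohmaier and Uski for the Laplace spectrum of a closed hyperbolic surface. The first certifies an eigenvalue. The second bounds a generalized singular value by a multiple of the distance to the spectrum plus an exponentially small term, and so shows that no eigenvalue is missed. We use the same matrices and obtain the same exponential rate, with formulae for all constants. The main step is to solve one inhomogeneous equation on a cylinder, one Fourier mode at a time. Its solution supplies both the trial function and the lower bound on its boundary data. Green's functions, special functions and Tauberian theorems are not needed.
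\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented surface of curvature $-1$, and let $\Delta\geq 0$ be its Laplace operator. The spectrum consists of eigenvalues
$$
 0=\lambda_0<\lambda_1\leq\lambda_2\leq\ldots,
$$
which in general can only be found numerically. Strohmaier and Uski \cite{SU} compute them by cutting $M$ into pieces that lie in hyperbolic cylinders. On each piece they solve $(\Delta-\lambda)u=0$ using the Fourier modes $|k|\leq N$, and they sample $u$ along the cuts. This gives three matrices. The matrix $\bB^0_{\lambda,N}$ records the jumps of $u$ and of its normal derivative, $\bB_{\lambda,N}$ records the jump of the tangential derivative as well, and $\bC_{\lambda,N}$ records the Cauchy data on both sides of the cuts. Their main theorem relates the singular values of these matrices to the spectrum. The aim of this article is to prove it by elementary means.

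\subsection{Organization and results}
The theorem has two parts, which are Theorems 4.5 and 4.4 of \cite{SU} (we use the numbering of the arXiv version).
\begin{enumerate}
\item \emph{Inclusion.} The smallest singular value of $\bB^0_{\lambda,N}$, together with a quadrature remainder computed from its singular vector, gives an explicit upper bound for $\dist(\lambda,\spec\Delta)$. This is Theorem \ref{inclusion} below.
\item \emph{Exclusion.} If the spacing of the sample points is below an explicit threshold independent of $N$, then
$$
 \sigma_1(\bB_{\lambda,N},\bC_{\lambda,N})\leq c_1(N,\lambda)+c_2(\lambda)\dist(\lambda,\spec\Delta),
$$
with explicit $c_1,c_2$, and $c_1$ decays exponentially in $N$. This is Theorem \ref{exclusion} below. It holds for every $N\geq0$, so the threshold $N_c$ of \cite{SU} is not required.
\end{enumerate}
Section \ref{manifolds} contains the inclusion principle for general manifolds, Section \ref{surfaces} defines the matrices, and Section \ref{estimates} proves the two parts. Two lemmas on ordinary differential equations are proved in the appendix. Beyond calculus we use the spectral theorem, Green's and Bochner's formulae, and the remainder in Simpson's rule.

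\subsection{Discussion}
The method of particular solutions goes back to Fox, Henrici and Moler \cite{FHM} and Moler and Payne \cite{MP}, and was made numerically stable by Betcke and Trefethen \cite{BT}. For the Dirichlet problem on Euclidean domains, Barnett and Hassell \cite{BH} proved sharp two-sided bounds. There the boundary error is minimized over all solutions, without truncation or sampling. For hyperbolic surfaces the only proof of both parts that we know is the original one. The lecture notes \cite{S} reprove the inclusion principle, sketch the exclusion bound when $\lambda$ is an eigenvalue, and refer to \cite{SU} for the quantitative statement.

Most of the work is in the exclusion bound. Given an eigenfunction $\phi$ with eigenvalue $\mu$, one has to deform it into a solution with parameter $\lambda$, and one has to show that its Cauchy data on the cuts are not small. In \cite{SU} the deformation uses the Green's function of the cylinder and its derivatives in the spectral parameter. The lower bound uses estimates for layer potentials. Both are combined with $L^\infty$ and $C^1$ bounds for eigenfunctions, derived from the pre-trace formula and a Fourier Tauberian theorem. These ingredients fill Appendices B--E of \cite{SU}.

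We solve instead the equation
$$
 (\Delta-\lambda)z=\phi
$$
on each piece. Then $\phi+(\lambda-\mu)z$ is the deformation. For $\lambda=\mu$, Green's formula writes $\|\phi\|^2_{L^2}$ as a boundary pairing of $\phi$ with $z$, and this is the lower bound. The estimate for $z$ comes from Lemma \ref{solve}, whose constant depends neither on the Fourier mode nor on $\lambda$. We normalize $\phi$ by its maximum, so that bounds on its derivatives can be read off from its Fourier series. In the inclusion bound, Bochner's formula replaces the cut-off functions and resolvent kernels of \cite{SU}.

Several of the ideas are borrowed. Theorem \ref{principle} is \cite[Theorem 2.1]{SU}, proved here by a duality argument of the kind used by Monk and Wang \cite[Theorem 3.1]{MW}. The comparison function in Lemma \ref{decay} is the one in \cite[Lemma A.2]{SU}. Monotone energies for second order equations go back to Sonin and also appear in \cite[Lemma A.1]{SU}. Uniform resolvent bounds for monotone potentials on the half line, related in spirit to Lemma \ref{solve}, were proved by Christiansen and Datchev \cite{CD}. Finally, for $\lambda=\mu$ the function $z$ plays the role of a derivative of $\phi$ in the spectral parameter. Computing a norm from such a derivative is a classical device in Sturm--Liouville theory and in the Maass--Selberg relations.

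Our constants differ from those of \cite{SU} and have not been optimized for numerical use.

\section{Eigenvalue inclusion on manifolds}\label{manifolds}

In this section $M$ is any closed Riemannian manifold. Suppose that it is cut along a finite union $\Gamma$ of hypersurfaces into compact pieces $M_i$ with piecewise smooth boundary. Fix a unit normal $\bn$ on each hypersurface. A function $u$ on $\coprod_iM_i$ that is smooth up to the boundary defines an element of $L^2(M)$ and has two boundary values $u^\pm$ on $\Gamma$. Put
$$
 Du=u^+-u^-,\qquad D_{\bn}u=(\bn u)^+-(\bn u)^-,\qquad
 F(u)^2=\int_\Gamma\left(|Du|^2+|D_{\bn}u|^2\right).
$$
If $(\Delta-\lambda)u=0$ on each piece, with $\lambda$ real, then Green's formula gives, for $f\in C^\infty(M)$,
\begin{equation}\label{green}
 |\langle(\Delta-\lambda)f,u\rangle|
 =\Big|\int_\Gamma\big(f\,\overline{D_{\bn}u}-\bn f\,\overline{Du}\big)\Big|
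 \leq F(u)\Big(\int_\Gamma\big(|f|^2+|\nabla f|^2\big)\Big)^{1/2}.
\end{equation}
Inner products and unmarked norms of functions are those of $L^2(M)$.

\begin{theorem}\label{principle}
Let $\lambda,\eta\geq0$ and $0\leq\tau<1$. Suppose that $u\in L^2(M)$, $\|u\|\geq1$, and
$$
 |\langle(\Delta-\lambda)f,u\rangle|\leq\tau\|(\Delta+1)f\|+\eta\|f\|
 \quad\text{for all }f\in C^\infty(M).
$$
Then $\dist(\lambda,\spec\Delta)\leq\frac{(1+\lambda)\tau+\eta}{1-\tau}$.
\end{theorem}
\begin{proof}
We may assume that $d=\dist(\lambda,\spec\Delta)>0$. The hypothesis extends by density to the domain of $\Delta$. Apply it to $f=(\Delta-\lambda)^{-1}u$. Since $\|f\|\leq\|u\|/d$ and $(\Delta+1)f=u+(1+\lambda)f$, we get
$1\leq\|u\|\leq\tau+((1+\lambda)\tau+\eta)/d$.
\end{proof}

\section{Hyperbolic surfaces and the matrices of the method}\label{surfaces}

The hyperbolic cylinder $Z_\ell$ is $(-\frac\pi2,\frac\pi2)\times\rz/\ell\zz$ with coordinates $(\theta,t)$ and metric $\sec^2\theta\,(d\theta^2+dt^2)$. With $m_k=2\pi k/\ell$ we have
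\begin{equation}\label{separate}
 (\Delta-\lambda)\big(y(\theta)\E^{\I m_kt}\big)=\cos^2\theta\,\big(-y''+V_{k,\lambda}y\big)\E^{\I m_kt},
 \qquad V_{k,\lambda}=m_k^2-\lambda\sec^2\theta.
\end{equation}
Let $\W^{(\lambda)}_N(Z_\ell)$ be the span of the functions $y(\theta)\E^{\I m_kt}$ with $y''=V_{k,\lambda}y$ and $|k|\leq N$. It has dimension $4N+2$.

From now on $M$ is a closed hyperbolic surface, and $\Gamma$ is a finite union of geodesic segments $\Gamma_\alpha$ that meet only at endpoints. We write $\ell_\Gamma$ for their total length and $\bt$ for a unit tangent. We assume that each piece is given as a subset
$$
 M_i\subset\{|\theta|\leq a_i\}\subset Z_{\ell_i},\qquad 0<a_i<\pi/2,
$$
and that the map $M_i\to M$ is the restriction of a Riemannian covering $Z_{\ell_i}\to M$. This includes the decompositions in \cite[Section 4.3]{SU}. For example, one can cut each pair of pants in a pants decomposition along the perpendicular between two boundary geodesics, and use the covering associated with the third.

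Fix a basis of $\bigoplus_i\W^{(\lambda)}_N(Z_{\ell_i})$, and let $\Psi(\bv)$ be the function on $\coprod_iM_i$ with complex coefficient vector $\bv$. As in \cite{SU}, the basis of the $i$-th summand is taken orthonormal in $L^2$ of an annulus contained in $M_i$. Hence
\begin{equation}\label{normal}
 \|\Psi(\bv)\|\geq\|\bv\|.
\end{equation}

Divide each $\Gamma_\alpha$ into an even number of intervals of equal length $\delta_\alpha$, and put $\delta=\max\delta_\alpha$. Give the nodes $x_j$ on $\Gamma_\alpha$ the Simpson weights $(w_j)=\frac{\delta_\alpha}{3}(1,4,2,4,\ldots,4,1)$. For a vector valued function $f$ on $\coprod_\alpha\Gamma_\alpha$ put $\|f\|_\delta^2=\sum_jw_j|f(x_j)|^2$, summing over the nodes of all segments. The three matrices send $\bv$ to the samples of the jumps or Cauchy data of $u=\Psi(\bv)$, multiplied by $\sqrt{w_j}$, so that
\begin{align*}
 \|\bB^0_{\lambda,N}\bv\|&=\|(Du,D_{\bn}u)\|_\delta,\\
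 \|\bB_{\lambda,N}\bv\|&=\|(u,\bn u,\bt u)^+-(u,\bn u,\bt u)^-\|_\delta,\\
 \|\bC_{\lambda,N}\bv\|^2&=\|(u,\bn u)^+\|_\delta^2+\|(u,\bn u)^-\|_\delta^2.
\end{align*}
The smallest generalized singular value is
$$
 \sigma_1(\bB_{\lambda,N},\bC_{\lambda,N})=\inf_{\bC_{\lambda,N}\bv\neq0}\frac{\|\bB_{\lambda,N}\bv\|}{\|\bC_{\lambda,N}\bv\|}.
$$
The weights $w_j$ are the lengths of consecutive arcs that partition $\Gamma$, and each arc lies within distance $\delta$ of its node. Therefore $\sum_jw_j=\ell_\Gamma$, and if $g$ has Lipschitz constant $A$ on each segment, then
\begin{equation}\label{riemann}
 \Big|\sum_jw_jg(x_j)-\int_\Gamma g\Big|\leq A\delta\ell_\Gamma.
\end{equation}

\section{Estimates for the method on a hyperbolic surface}\label{estimates}

\subsection{An explicit trace inequality}
Let $\iota>0$ be a lower bound for the injectivity radius of $M$, for example half the systole. Cut the segments $\Gamma_\alpha$ into a total of $n$ arcs of length at most $\iota$, and put
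\begin{equation}\label{defC}
 C=\sqrt{n(1+1/\iota)}.
\end{equation}

\begin{lemma}\label{trace}
For $f\in C^\infty(M)$ we have $\int_\Gamma(|f|^2+|\nabla f|^2)\leq C^2\|(\Delta+1)f\|^2$.
\end{lemma}
\begin{proof}
Put $G=|f|^2+|\nabla f|^2$ and $Q=G+|\nabla^2f|^2$, so that $|\nabla G|\leq2Q$. In curvature $-1$ the integrated Bochner formula reads $\|\nabla^2f\|^2=\|\Delta f\|^2+\|\nabla f\|^2$. Hence $\int_MQ=\|(\Delta+1)f\|^2$. In Fermi coordinates $(\rho,t)$ about one of the arcs, the fundamental theorem of calculus, applied on both sides of $\rho=0$, gives
$$
 G(0,t)\leq\int_{-\iota/2}^{\iota/2}\Big(\frac G\iota+\frac{|\partial_\rho G|}2\Big)d\rho
 \leq\Big(1+\frac1\iota\Big)\int_{-\iota/2}^{\iota/2}Q\,d\rho.
$$
The rectangle $|\rho|<\iota/2$ over the arc is embedded in $M$, because its lift to the hyperbolic plane lies in an open disc of radius $\iota$. Its area element is $\cosh\rho\,d\rho\,dt\geq d\rho\,dt$. Now integrate in $t$ and sum over the $n$ arcs.
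\end{proof}

\subsection{Approximation on hyperbolic cylinders}
Fix $\Lambda>0$, a cylinder $Z_\ell$, and $0<a<\pi/2$. On $Z=\{|\theta|\leq a\}\subset Z_\ell$ we use the norm $\|f\|_{C^1}=\sup_Z(|f|^2+|\nabla f|^2)^{1/2}$. With $x_+=\max(x,0)$, define
$$
 \Omega_k=\Big(m_k^2+\Lambda\sec^2a+\frac4{a^2}\Big)^{1/2},\qquad
 \epsilon_k=\Big(\cosh\int_a^{\pi/2}\sqrt{(V_{k,\Lambda})_+}\,d\theta\Big)^{-1},
$$
and
\begin{equation}\label{constants}
 \beta(N)=3\sum_{|k|>N}\Omega_k\epsilon_k,\qquad
 K=4\sec^2a\sum_{k\in\zz}\Omega_k\epsilon_k,\qquad
 A=9\sum_{k\in\zz}\Omega_k^2\epsilon_k.
\end{equation}
These series converge, and $\beta(N)$ decays exponentially, because
\begin{equation}\label{rate}
 \epsilon_k\leq2\exp\Big(\pi\sqrt\Lambda-|m_k|\Big(\frac\pi2-a\Big)\Big).
\end{equation}
Indeed, let $m=|m_k|>0$ and $x=\frac\pi2-\theta$. Since $\cos\theta\geq2x/\pi$, we have $\sqrt{(V_{k,\Lambda})_+}\geq m-\min(m,\frac{\pi^2\Lambda}{4mx^2})$, and the integral of this minimum over $x>0$ is $\pi\sqrt\Lambda$.

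\begin{theorem}\label{cylinder}
Let $\lambda,\mu\in[0,\Lambda]$. Suppose that $\Delta\phi=\mu\phi$ and $|\phi|\leq1$ on $Z_\ell$.
\begin{enumerate}
\item[(i)] There is $z\in C^2(Z)$ with $(\Delta-\lambda)z=\phi$ and $\|z\|_{C^1}\leq K$.
\item[(ii)] For every $N\geq0$ there is $u\in\W_N^{(\lambda)}(Z_\ell)$ with
$$\|u-\phi\|_{C^1}\leq\beta(N)+K|\lambda-\mu|.$$
\item[(iii)] Along any geodesic segment in $Z$, the pair $(\phi,\bn\phi)$ has Lipschitz constant at most $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Say that a mode $f=y(\theta)\E^{\I m_kt}$ has \emph{size} $b$ if $|y|\leq b$ and $|y''|\leq\Omega_k^2b$ on $[-a,a]$. Taylor's formula, with a step of length $2/\Omega_k\leq a$ in a direction that stays in $[-a,a]$, then gives $|y'|\leq2\Omega_kb$. Unit vectors have Euclidean length $\cos\theta\leq1$ in the coordinates $(\theta,t)$, and $1+m_k^2\leq\Omega_k^2$. Hence
\begin{equation}\label{size}
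 \|f\|_{C^1}\leq3\Omega_kb,\qquad|\nabla_e^2f|\leq3\Omega_k^2b,
\end{equation}
where $|\nabla_e^2f|$ is the operator norm of the Euclidean Hessian.

Write $\phi=\sum_ky_k(\theta)\E^{\I m_kt}$. Then $y_k''=V_{k,\mu}y_k$ and $|y_k|\leq1$ on $(-\frac\pi2,\frac\pi2)$. By Lemma \ref{decay}, the $k$-th mode of $\phi$ has size $\epsilon_k$.

(i) By Lemma \ref{solve} we can solve
$$
 -z_k''+V_{k,\lambda}z_k=y_k\sec^2\theta\quad\text{on }[-a,a],\qquad
 |z_k|\leq b_k:=\tfrac12a^2\epsilon_k\sec^2a.
$$
The equation gives $|z_k''|\leq(|V_{k,\lambda}|+2/a^2)b_k\leq\Omega_k^2b_k$, so $z_k\E^{\I m_kt}$ has size $b_k$. By \eqref{size}, the series $z=\sum_kz_k\E^{\I m_kt}$ converges in $C^2(Z)$. Since $3a^2/2<4$, the function $z$ and all its partial sums have $C^1$ norm at most $K$. By \eqref{separate}, $(\Delta-\lambda)z=\phi$.

(ii) Let $\phi^{(N)}$ and $z^{(N)}$ be the partial sums over $|k|\leq N$, and put
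$$
 u=\phi^{(N)}+(\lambda-\mu)z^{(N)}.
$$
Then $(\Delta-\lambda)u=(\mu-\lambda)\phi^{(N)}+(\lambda-\mu)\phi^{(N)}=0$ on $Z$, so $u$ extends to an element of $\W_N^{(\lambda)}(Z_\ell)$. The estimate follows from $\|\phi-\phi^{(N)}\|_{C^1}\leq\beta(N)$ and $\|z^{(N)}\|_{C^1}\leq K$.

(iii) The normal is parallel along a geodesic, so the derivative of $(\phi,\bn\phi)$ is $(\bt\phi,\nabla^2\phi(\bt,\bn))$. With $\omega=\log\sec\theta$, the formula for a conformal change of metric gives
$$
 \nabla^2\phi(\bt,\bn)=\nabla_e^2\phi(\bt,\bn)-(\bt\omega)(\bn\phi)-(\bn\omega)(\bt\phi).
$$
As $|\nabla\omega|=|\sin\theta|\leq1$, the derivative has length at most $|\nabla_e^2\phi|+2|\nabla\phi|$. This is at most $A$ by \eqref{size}.
\end{proof}

\subsection{The two main estimates}
Fix $\Lambda>0$. Let $\beta(N)$, $K$ and $A$ now denote the maxima of the constants \eqref{constants} over the finitely many pairs $(\ell_i,a_i)$. Put
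$$
 r=\min(\iota,\Lambda^{-1/2}),\qquad c=\frac{r^2}{4K\ell_\Gamma},\qquad P=(1+\Lambda)\max_i\sec a_i.
$$

\begin{theorem}\label{exclusion}
Let $\lambda,\mu\in[0,\Lambda]$, where $\mu$ is an eigenvalue of $\Delta$ on $M$. For all $N\geq0$ and $\delta\leq c/A$,
$$
 \sigma_1(\bB_{\lambda,N},\bC_{\lambda,N})\leq\frac{4P}{c}\big(\beta(N)+K|\lambda-\mu|\big).
$$
In particular, for $\lambda>0$ and $\Lambda=2\lambda$ the bound holds with $\dist(\lambda,\spec\Delta)$ in place of $|\lambda-\mu|$.
\end{theorem}
\begin{proof}
The last statement follows from the first: as $0$ is an eigenvalue, an eigenvalue nearest to $\lambda$ lies in $[0,2\lambda]$.

Choose a real eigenfunction $\phi$ for $\mu$ with $\max|\phi|=\phi(x_0)=1$. Theorem \ref{cylinder} applies to its lift to each $Z_{\ell_i}$. For $\rho<r$ let $f(\rho)$ be the mean of $\phi$ over the circle of radius $\rho$ about $x_0$. The divergence theorem gives $f'(\rho)\sinh\rho\geq-\Lambda(\cosh\rho-1)$. Thus $f'\geq-\Lambda\rho/2$ and $f\geq3/4$, so that $\|\phi\|^2\geq\frac9{16}\pi r^2\geq r^2$.

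Let $g=|(\phi,\bn\phi)|$ on $\Gamma$. On each piece take $z$ with $(\Delta-\mu)z=\phi$ from Theorem \ref{cylinder}(i). With $\nu$ the outward normal, Green's formula gives
$$
 r^2\leq\sum_i\int_{M_i}\phi\,(\Delta-\mu)z
 =\sum_i\int_{\partial M_i}(z\,\partial_\nu\phi-\phi\,\partial_\nu z)\leq2K\int_\Gamma g.
$$
So $\int_\Gamma g\geq2c\ell_\Gamma$. By Theorem \ref{cylinder}(iii) and \eqref{riemann} we get $\sum_jw_jg(x_j)\geq c\ell_\Gamma$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{lower}
 \|(\phi,\bn\phi)\|_\delta\geq c\sqrt{\ell_\Gamma}.
\end{equation}

Put $\kappa=\beta(N)+K|\lambda-\mu|$, and suppose first that $\kappa\leq c/2$. Let $\Psi(\bv)$ be given on each piece by Theorem \ref{cylinder}(ii). It is within $\kappa$ of $\phi$ in $C^1$. Since $\phi$ has no jumps and satisfies \eqref{lower},
$$
 \|\bB_{\lambda,N}\bv\|\leq2\kappa\sqrt{\ell_\Gamma},\qquad
 \|\bC_{\lambda,N}\bv\|\geq(c-\kappa)\sqrt{2\ell_\Gamma}.
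$$
Hence $\sigma_1\leq2\sqrt2\,\kappa/c\leq4P\kappa/c$.

If $\kappa>c/2$ it suffices to show that $\sigma_1\leq2P$. On every piece take $u=y(\theta)$, where $y''=-\lambda y\sec^2\theta$, $y(0)=1$ and $y'(0)=\I$. The energy $|y'|^2\cos^2\theta+\lambda|y|^2$ has derivative $-|y'|^2\sin2\theta$, so it is largest at $0$ and $|\nabla u|^2\leq1+\lambda$. The Wronskian $\mathrm{Im}(\bar yy')$ equals $1$, so $|u||\nabla u|\geq\cos\theta$. Therefore $u$ has no zeros and $|\nabla u|\leq P|u|$ on the pieces. Its coefficient vector satisfies $\bC_{\lambda,N}\bv\neq0$ and
$$
 \|\bB_{\lambda,N}\bv\|^2\leq2(1+P^2)\|\bC_{\lambda,N}\bv\|^2\leq4P^2\|\bC_{\lambda,N}\bv\|^2,
$$
as required.
\end{proof}

\begin{theorem}\label{inclusion}
Let $\lambda\geq0$, let $\bv$ be a unit vector, and put $u=\Psi(\bv)$ and $\epsilon=\|\bB^0_{\lambda,N}\bv\|$. With $C$ as in \eqref{defC}, suppose that
$$
 \tau=C\Big(\epsilon^2+\frac{\delta^4\ell_\Gamma}{180}\sup_\Gamma\big|\bt^4\big(|Du|^2+|D_{\bn}u|^2\big)\big|\Big)^{1/2}<1.
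$$
Then $\Delta$ has an eigenvalue within distance $\frac{(1+\lambda)\tau}{1-\tau}$ of $\lambda$. One may take for $\epsilon$ the smallest singular value of $\bB^0_{\lambda,N}$ and for $\bv$ a corresponding singular vector.
\end{theorem}
\begin{proof}
The number $\epsilon^2$ is the Simpson sum for $F(u)^2$, and the second term in the bracket is the standard bound for the remainder. So $CF(u)\leq\tau$. By \eqref{green}, \eqref{normal} and Lemma \ref{trace}, Theorem \ref{principle} applies with $\eta=0$.
\end{proof}

The following remarks compare these statements with those of \cite{SU}. They are not used in the proofs.

\begin{remark}
The term $\beta(N)$ only bounds the tail of the series for $\phi$, so for $\mu>0$ it may be computed with $\mu$ in place of $\Lambda$. Under the hypothesis $m_N^2>\mu\sec^2a$ of \cite[Theorem 4.2]{SU}, the $\epsilon_k$ with $k>N$ are then the numbers $1/\cosh c_k(\varphi_0)$ of that theorem, and $\Omega_k\leq m_k(2+\ell^2/(\pi a)^2)^{1/2}$. Thus $\beta(N)$ is at most a constant depending on $(\ell,a)$ times the function $\beta_\mu(N)$ used there. In \cite[Theorem 4.4]{SU} the second term is written with $|s-s'|$, where $\mu=s(1-s)$ and $\lambda=s'(1-s')$. That form follows from $|\lambda-\mu|\leq(1+2\sqrt\Lambda)|s-s'|$. By \eqref{rate} and $\epsilon_k\leq1$, the constants $K$, $A$, $P$ and $1/c$ grow at most polynomially in $\Lambda$.
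\end{remark}

\begin{remark}
In \cite[Theorem 4.5]{SU} the Simpson remainder is written in terms of $u$ and added to $\epsilon$. The quadrature estimate behind it concerns $\epsilon^2$ and the squared jumps, and we have stated it in that form. A bound of the form $\mathrm{const}\cdot(\epsilon+O(\delta^4))$ holds as well. Let $J=(Du,D_{\bn}u)$ and suppose that each segment has at least four intervals. Cover it by blocks of three intervals, with each node in at most three blocks. On a block, the cubic interpolant of $J$ is bounded by twice the largest of the four values $|J(x_j)|$, and it differs from $J$ by at most $\delta^4\sup|\bt^4J|/24$. Since $w_j\geq\delta_\alpha/3$, the squared $L^2$ norms of the interpolants add up to at most $108\epsilon^2$. Theorem \ref{inclusion} therefore also holds with
$$
 \tau=C\Big(11\epsilon+\frac{\delta^4\sqrt{\ell_\Gamma}}{24}\sup_\Gamma|\bt^4J|\Big).
$$
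\end{remark}

\appendix

\section{Estimates for the radial equation}

We use the maximum principle in the following form. Let $V\geq0$ on $[-s,s]$. Let $y$ (complex) and $h$ (real) be continuous on $[-s,s]$ and $C^2$ in the interior. If
$$
 |-y''+Vy|\leq-h''+Vh\qquad\text{and}\qquad|y(\pm s)|\leq h(\pm s),
$$
then $|y|\leq h$. Indeed, for real $\gamma$ the function $h-\mathrm{Re}(\E^{\I\gamma}y)$ is concave wherever it is negative, and it is non-negative at $\pm s$. So it is nowhere negative. In particular the Dirichlet problem for $-y''+Vy=g$ has at most one solution, and hence exactly one.

\begin{lemma}\label{decay}
Let $0\leq\mu\leq\Lambda$. If $y''=V_{k,\mu}y$ and $|y|\leq1$ on $(-\frac\pi2,\frac\pi2)$, then $|y|\leq\epsilon_k$ on $[-a,a]$.
\end{lemma}
\begin{proof}
If $V_{k,\Lambda}(a)\leq0$ then $\epsilon_k=1$. Otherwise let $s\in(a,\frac\pi2)$ be the zero of $V_{k,\Lambda}$, and on $[-s,s]$ put
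$$
 S(\theta)=\int_0^\theta\sqrt{V_{k,\Lambda}},\qquad h(\theta)=\frac{\cosh S(\theta)}{\cosh S(s)}.
$$
Since $S''\sinh S\leq0$, we have $h''\leq V_{k,\Lambda}h\leq V_{k,\mu}h$. Also $h(\pm s)=1$, so the maximum principle for $V_{k,\mu}$ gives $|y|\leq h$. On $[-a,a]$ we have $h\leq h(a)\leq1/\cosh(S(s)-S(a))=\epsilon_k$.
\end{proof}

\begin{lemma}\label{solve}
Let $V\in C^1([-a,a])$ be real, even, and non-increasing on $[0,a]$. For every continuous $g$ on $[-a,a]$, the equation $-z''+Vz=g$ has a solution with $\|z\|_\infty\leq\frac12a^2\|g\|_\infty$.
\end{lemma}
\begin{proof}
We may assume $\|g\|_\infty=1$. Choose $s\in[0,a]$ with $V\geq0$ on $[0,s)$ and $V\leq0$ on $(s,a]$. Let $z$ be the solution on $[-a,a]$ with $z(\pm s)=0$; if $s=0$, take $z(0)=z'(0)=0$. The maximum principle gives $|z(\theta)|\leq\frac12(s^2-\theta^2)$ on $[-s,s]$, and therefore $|z'(\pm s)|\leq s$.

For $b\in(s,a]$ let $h$ solve $h''=Vh$ with $h(b)=0$ and $h'(b)=-1$. On $[s,b]$ the energy $(h')^2-Vh^2$ has derivative $-V'h^2\geq0$, and it equals $1$ at $b$. As $V\leq0$ there, we get $|h'|\leq1$ and $|h(\theta)|\leq b-\theta$. Integrating $(z'h-zh')'=-gh$ over $[s,b]$ gives
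$$
 |z(b)|=\Big|z'(s)h(s)-\int_s^bgh\,d\theta\Big|\leq s(b-s)+\frac{(b-s)^2}2=\frac{b^2-s^2}2.
$$
The same argument applied to $z(-\theta)$ covers $[-a,-s)$.
\end{proof}

\begin{thebibliography}{FHM67}

\bibitem[BH11]{BH}
A.~H. Barnett and A.~Hassell, \emph{Boundary quasi-orthogonality and sharp inclusion bounds for large Dirichlet eigenvalues}, SIAM J. Numer. Anal. \textbf{49} (2011), 1046--1063. arXiv:1006.3592.

\bibitem[BT05]{BT}
T.~Betcke and L.~N. Trefethen, \emph{Reviving the method of particular solutions}, SIAM Rev. \textbf{47} (2005), 469--491.

\bibitem[CD17]{CD}
T.~J. Christiansen and K.~Datchev, \emph{Resolvent estimates on asymptotically cylindrical manifolds and on the half line}, arXiv:1705.08969.

\bibitem[FHM67]{FHM}
L.~Fox, P.~Henrici and C.~Moler, \emph{Approximations and bounds for eigenvalues of elliptic operators}, SIAM J. Numer. Anal. \textbf{4} (1967), 89--102.

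\bibitem[MP68]{MP}
C.~B. Moler and L.~E. Payne, \emph{Bounds for eigenvalues and eigenvectors of symmetric operators}, SIAM J. Numer. Anal. \textbf{5} (1968), 64--70.

\bibitem[MW99]{MW}
P.~Monk and D.-Q. Wang, \emph{A least-squares method for the Helmholtz equation}, Comput. Methods Appl. Mech. Engrg. \textbf{175} (1999), 121--136.

\bibitem[Str16]{S}
A.~Strohmaier, \emph{Computation of eigenvalues, spectral zeta functions and zeta-determinants on hyperbolic surfaces}, lecture notes, arXiv:1604.02722.

\bibitem[SU13]{SU}
A.~Strohmaier and V.~Uski, \emph{An algorithm for the computation of eigenvalues, spectral zeta functions and zeta-determinants on hyperbolic surfaces}, Comm. Math. Phys. \textbf{317} (2013), 827--869; correction, ibid. \textbf{359} (2018), 427. arXiv:1110.2150.

\end{thebibliography}

\end{document}
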